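\documentclass{amsart}

\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{xcolor}
\usepackage{fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\newword}[1]{\textbf{\emph{#1}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\MU}{\mathit{MU}}
\newcommand{\BP}{\mathit{BP}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
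\DeclareMathOperator{\parts}{par}

\begin{document}

\title{Integral splittings of commutative and noncommutative complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Localized at a prime, the complex cobordism spectrum $\MU$ is a wedge of suspensions of the Brown--Peterson spectrum $\BP$. Baker and Richter (2008) proved the same for the noncommutative cobordism spectrum $M\xi$, the Thom spectrum over $\Omega\Sigma\CP^\infty$ whose cohomology is the group of quasisymmetric functions. Local splittings do not in general determine a spectrum, and the integral homotopy type of $M\xi$ was left undetermined. We show that $M\xi$ is a wedge of suspensions of $\MU$, with no localization, and we index the summands by an explicit family of compositions.

The proof rests on an integral version of Priddy's cellular construction of $\BP$. We show that $\MU$ is the only connective spectrum with even cells, even homotopy groups, and the Betti numbers of $\MU$. We also determine which sequences are the Betti numbers of a spectrum with even cells and even homotopy groups, and we deduce a local-to-global principle for wedge summands of $\MU$. It follows that $\MU$ splits integrally into suspensions of a single spectrum whose Betti numbers are $n^{O(\log n)}$, like those of $\BP$. On the other hand, no summand of $\MU$ localizes to $\BP$ itself.
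\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Complex cobordism is usually studied one prime at a time. Its spectrum $\MU$ has cells only in even dimensions and, by J.~Milnor \cite{Milnor} and S.~Novikov \cite{Novikov}, homotopy groups only in even degrees. For each prime $p$, the localization $\MU_{(p)}$ is a wedge of suspensions of the much smaller \emph{Brown--Peterson spectrum} $\BP$ \cite{Brown.Peterson,Quillen}. S.~Priddy \cite{Priddy} explained the role of $\BP$ by a cellular construction: starting from the $p$-local sphere and killing each odd homotopy group in turn with as few cells as possible, one always arrives at $\BP$. (See \cite{Hu.Kriz.May} for a later development of this idea.)

There is also a noncommutative version of complex cobordism. The inclusion $\CP^\infty \to BU$ extends to a loop map $\Omega\Sigma\CP^\infty \to BU$, whose Thom spectrum is an associative ring spectrum $M\xi$. It was introduced by A.~Baker and B.~Richter \cite{Baker.Richter}. The cohomology of $\MU$ is modeled by symmetric functions, and that of $M\xi$ by quasisymmetric functions. The spectrum $M\xi$ has since been related to quasitoric manifolds \cite{Morava.Kitchloo} and to formal groups over noncommutative rings \cite{Baker.Richter:properties,Nassau}.

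Three earlier results bear on the homotopy type of $M\xi$. Each localization $M\xi_{(p)}$ is a wedge of suspensions of $\BP$ \cite{Baker.Richter}. The canonical map $\tau\colon M\xi \to \MU$ has a section as a map of spectra \cite[Lemma~4.6]{Nassau}. Finally, there is no map of ring spectra $\MU \to M\xi$ \cite[Remark~4.2]{Baker.Richter:properties}, which rules out the usual method of splitting a ring spectrum into copies of $\MU$.

These results leave open what $M\xi$ is before localization, and in particular whether it is a wedge of suspensions of $\MU$. (We do not attribute a formal conjecture on this point to those authors.) In this paper, we answer that question by working out what Priddy's construction does over the integers.

\subsection{Noncommutative complex cobordism}
A \newword{composition} $\alpha$ of $n$ is a finite sequence of positive integers with sum $|\alpha| = n$. A nonempty composition is \newword{Lyndon} if it is lexicographically smaller than each of its proper nonempty suffixes. Every composition is uniquely a concatenation of a weakly decreasing sequence of Lyndon compositions \cite{Chen.Fox.Lyndon}. Call a composition \newword{reduced} if each of its Lyndon factors has at least two parts, and write $\cR$ for the set of reduced compositions. The empty composition is reduced.

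\begin{theorem}\label{thm:main-Mxi}
There is an equivalence of spectra
\[
M\xi \ \simeq\ \bigvee_{\alpha \in \cR} \Sigma^{2|\alpha|}\MU,
\]
under which $\tau \colon M\xi \to \MU$ is the projection onto the summand of the empty composition.
\end{theorem}

Thus $M\xi$ can be made into a free $\MU$-module, although it receives no ring map from $\MU$. For every spectrum $Z$, we obtain a natural isomorphism $M\xi_*(Z) \cong \bigoplus_{\alpha\in\cR} \MU_{*-2|\alpha|}(Z)$. All equivalences in this paper are equivalences of spectra. They depend on choices, and we make no claim about products.

\subsection{Rigidity}
An \newword{even complex} is a CW spectrum with finitely many cells in each dimension, all in nonnegative even dimensions. A \newword{Wilson spectrum} is a spectrum that is equivalent to an even complex and has no homotopy in odd degrees. We take the name from the analogous \emph{Wilson spaces} (see \cite{Chatham.Hahn.Yuan}). For an even complex $X$, we write
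\[
b_n(X) = \rank H_{2n}(X;\Z) \qquad \text{and} \qquad b_X(t) = \sum_{n \geq 0} b_n(X)\,t^n,
\]
and we call the $b_n(X)$ the \newword{Betti numbers} of $X$. For example,
\[
b_{\MU}(t) = \prod_{i \geq 1} \frac{1}{1-t^i} = \sum_{n\geq0}\parts(n)\,t^n,
\]
where $\parts(n)$ is the number of partitions of $n$.

\begin{theorem}\label{thm:main-rigid}
Let $X$ be a Wilson spectrum, and write $b_X(t)/b_{\MU}(t) = \sum_{n \geq 0} w_n t^n$. If every $w_n$ is nonnegative, then
\[
X \simeq \bigvee_{n \geq 0} \bigl(\Sigma^{2n}\MU\bigr)^{\vee w_n}.
\]
In particular, $\MU$ is the only Wilson spectrum with its Betti numbers.
\end{theorem}

This yields a construction of $\MU$ without manifolds, bundles, or formal groups (Corollary~\ref{cor:cellular-MU}). Theorem~\ref{thm:main-rigid} is not a formal consequence of the local theory. Example~\ref{ex:genus} gives two inequivalent Wilson spectra that become equivalent at every prime.

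\subsection{Summands of \texorpdfstring{$\MU$}{MU}}
For a prime $p$, let
\[
P_p(t) = \prod_{k \geq 1} \frac{1}{1-t^{p^k-1}}
\]
be the series of Betti numbers of $\BP$. Call $f \in \Z[[t]]$ \newword{admissible} if $f/P_p$ has nonnegative coefficients for every prime $p$.

\begin{theorem}\label{thm:main-realize}
A power series is $b_X(t)$ for some Wilson spectrum $X$ if and only if it is admissible. Moreover, for a Wilson spectrum $X$, the following are equivalent:
\begin{enumerate}
\item $X$ is a wedge summand of $\MU$;
\item $X_{(p)}$ is a wedge summand of $\MU_{(p)}$ for every prime $p$;
\item $b_{\MU} - b_X$ is admissible.
\end{enumerate}
\end{theorem}

This reduces the existence of an ``integral Brown--Peterson spectrum'' to a question about power series. The answer is that one can match the size of $\BP$ approximately, but not exactly.

\begin{theorem}\label{thm:main-BP}
\leavevmode
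\begin{enumerate}
\item There are a Wilson spectrum $E$ with $b_n(E) \leq n^{O(\log n)}$ and a wedge $V$ of even-dimensional spheres such that $\MU \simeq E \wedge V$.
\item There is a constant $c>0$ such that every nonzero Wilson spectrum $X$ has $b_n(X) \geq n^{c\log n}$ for all large $n$.
\item There is no Wilson spectrum $X$ and prime $p$ with $X_{(p)} \simeq \BP$. In particular, no wedge summand of $\MU$ localizes to $\BP$.
\end{enumerate}
\end{theorem}

\begin{remark}
The closest earlier integral splitting that we know of is the classical one of $\MU$ into $\Sigma^4\MU$ and the spectrum of $c_1$-spherical bordism (see \cite{Conner.Floyd,Stong}). Both of those summands have Betti numbers $\exp(\Theta(\sqrt{n}))$, as does $\MU$.

Our method combines two existing ideas. The cell-by-cell construction is Priddy's \cite{Priddy}. The use of determinants modulo an integer, up to sign, to compare locally equivalent complexes is familiar from the theory of the \emph{Mislin genus}, especially the work of A.~Zabrodsky \cite{Zabrodsky}. The observation that makes these effective for $\MU$ is that the relevant modulus divides every Chern number in the given dimension, and so is at most $2$.
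\end{remark}

\medskip
\noindent {\bf Outline of the paper.} Section~\ref{sec:stages} describes a Wilson spectrum as a sequence of presentations of finite abelian groups. Section~\ref{sec:rigid} compares such presentations and proves Theorem~\ref{thm:main-rigid}, from which Section~\ref{sec:Mxi} deduces Theorem~\ref{thm:main-Mxi}. In Section~\ref{sec:realize}, we count the cells needed at each step and prove Theorem~\ref{thm:main-realize}. The first two parts of Theorem~\ref{thm:main-BP} are proved in Section~\ref{sec:small}, and the third in Section~\ref{sec:noBP}.

\section{Wilson spectra from killing odd homotopy groups}
\label{sec:stages}

In this section, we build Wilson spectra one dimension at a time and record when an equivalence of skeleta extends to the next dimension. We work over $R = \Z$ or $R = \Z_{(p)}$. In the second case, all cells and spectra are $p$-local, and we speak of $p$-local Wilson spectra.

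We use the standard fact that a bounded below spectrum is equivalent to an even complex if and only if its homology is concentrated in nonnegative even degrees and is finitely generated and free over $R$ in each degree. In particular, a wedge summand of a Wilson spectrum is a Wilson spectrum.

We give each Wilson spectrum the structure of an even complex. For an even complex $X$, let $X[n]$ denote its $(2n-2)$-skeleton, so that $X[0]$ is a point. The module $H_{2n}(X)$ is free on the $2n$-cells.

\begin{definition}
An \newword{$n$-stage} is an even complex $K$ with no cells above dimension $2n-2$ such that $\pi_k(K) = 0$ for all odd $k < 2n-1$.
\end{definition}

For an $n$-stage $K$, the group $\pi_{2n-1}(K)$ is finite. Indeed, it is finitely generated over $R$, and its rationalization is $H_{2n-1}(K;\Q) = 0$.

A homomorphism $\varphi \colon R^m \to \pi_{2n-1}(K)$ is the same as a homotopy class of maps from a wedge of $m$ spheres of dimension $2n-1$ to $K$. Write $C(\varphi)$ for its mapping cone. Attaching these cells leaves $\pi_k$ unchanged for $k<2n-1$ and replaces $\pi_{2n-1}(K)$ with the cokernel of $\varphi$. Hence $C(\varphi)$ is an $(n+1)$-stage if and only if $\varphi$ is surjective, and every $(n+1)$-stage arises in this way from its $(2n-2)$-skeleton. The union of an infinite sequence of stages built in this way is a Wilson spectrum.

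\begin{lemma}\label{lem:exact}
Let $X$ be a Wilson spectrum. Then $X[n]$ is an $n$-stage and $X[n+1] = C(\varphi_n^X)$, where $\varphi_n^X$ fits into an exact sequence
\[
\pi_{2n}(X) \xrightarrow{\ h\ } H_{2n}(X) \xrightarrow{\ \varphi_n^X\ } \pi_{2n-1}(X[n]) \longrightarrow 0.
\]
Here $h$ is the Hurewicz map, and the sequence is natural for cellular maps.
\end{lemma}
\begin{proof}
The quotient $X/X[n]$ is $(2n-1)$-connected. Thus $\pi_k(X[n]) \cong \pi_k(X)$ for $k<2n-1$, and $X[n]$ is an $n$-stage. By the Hurewicz theorem,
\[
\pi_{2n}(X/X[n]) \cong H_{2n}(X/X[n]) \cong H_{2n}(X).
\]
Since $\pi_{2n-1}(X)=0$, the displayed sequence is part of the long exact homotopy sequence of $X[n] \to X \to X/X[n]$. Its boundary map sends each $2n$-cell to the class of its attaching map.
\end{proof}

\begin{lemma}\label{lem:extend}
Let $f \colon K \to L$ be an equivalence of $n$-stages, and let $\varphi \colon R^m \to \pi_{2n-1}(K)$ and $\psi \colon R^m \to \pi_{2n-1}(L)$ be homomorphisms. If $f_*\varphi = \psi g$ for some $g \in \GL_m(R)$, then $f$ extends up to homotopy to an equivalence $C(\varphi) \to C(\psi)$.
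\end{lemma}
\begin{proof}
The matrix $g$ is realized by a self-equivalence of the wedge of $m$ spheres. This map and $f$ form a homotopy commutative square with the two attaching maps. Any induced map of mapping cones is an equivalence by the five lemma.
\end{proof}

\begin{lemma}\label{lem:assemble}
Let $X$ and $Y$ be even complexes. Suppose there are equivalences $f_n \colon X[n] \to Y[n]$ such that each $f_{n+1}$ extends $f_n$ up to homotopy. Then $X \simeq Y$.
\end{lemma}
\begin{proof}
The map $[X,Y] \to \lim_n\, [X[n],Y]$ is surjective by the Milnor exact sequence, so some $f \colon X \to Y$ restricts to every $f_n$. It is a homology isomorphism of connective spectra, hence an equivalence.
\end{proof}

\section{Rigidity of complex cobordism}
\label{sec:rigid}

By Lemma~\ref{lem:extend}, comparing two Wilson spectra comes down to comparing two surjections onto a finite abelian group. We first do this algebra, locally and then globally. We then bound the resulting obstruction for $\MU$ and prove Theorem~\ref{thm:main-rigid}.

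\subsection{Generating sets of finite abelian groups}
The next two lemmas are forms of the known classification of generating tuples of a finite abelian group (see \cite{Diaconis.Graham}). We give proofs of the statements that we use.

\begin{lemma}\label{lem:local-Nielsen}
Let $Q$ be a finite abelian $p$-group, and let $\varphi,\psi \colon \Z_{(p)}^m \to Q$ be surjective. Then $\varphi = \psi g$ for some $g \in \GL_m(\Z_{(p)})$.
\end{lemma}
\begin{proof}
Let $r = \dim_{\F_p} Q/pQ$ and fix a surjection $\rho \colon \Z_{(p)}^r \to Q$. Lift $\varphi$ through $\rho$ to a map $\Z_{(p)}^m \to \Z_{(p)}^r$. The lift is surjective modulo $p$, hence surjective by Nakayama's lemma, and its kernel is a free direct summand. So, after a change of basis, $\varphi$ is the projection onto the first $r$ coordinates followed by $\rho$. The same holds for $\psi$.
\end{proof}

For $m \geq 1$, the \newword{content} of a finite-index subgroup $\Lambda \subseteq \Z^m$ is the largest integer $c$ with $\Lambda \subseteq c\,\Z^m$.

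\begin{lemma}\label{lem:global-Nielsen}
Let $Q$ be a finite abelian group, and let $\varphi,\psi \colon \Z^m \to Q$ be surjective, where $m\geq1$. If the content $c$ of $\ker \psi$ lies in $\{1,2,3,4,6\}$, then $\varphi = \psi g$ for some $g \in \GL_m(\Z)$.
\end{lemma}
\begin{proof}
By Smith normal form, we may assume that $\ker\psi = d_1\Z \oplus \dots \oplus d_m\Z$ with $d_1 \mid d_2 \mid \dots \mid d_m$. Then $d_1 = c$, and $N = d_m$ annihilates $Q$. If $N=1$, there is nothing to prove. Otherwise, let $\bar\varphi,\bar\psi \colon (\Z/N)^m \to Q$ be the induced maps. Apply Lemma~\ref{lem:local-Nielsen} at each prime dividing $N$. By the Chinese remainder theorem, we obtain $\bar g \in \GL_m(\Z/N)$ with $\bar\varphi = \bar\psi\bar g$.

The only units modulo $c$ are $\pm1$, so $\det\bar g \equiv \varepsilon \pmod c$ for a sign $\varepsilon$. Put
\[
u = \varepsilon\,(\det\bar g)^{-1} \in (\Z/N)^\times \qquad\text{and}\qquad D = \diag(u,1,\dots,1).
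\]
Since $u \equiv 1 \pmod{d_1}$, we have $\bar\psi D = \bar\psi$. Thus $\bar\varphi = \bar\psi D\bar g$, and $\det(D\bar g) = \varepsilon$. The reduction map $\SL_m(\Z) \to \SL_m(\Z/N)$ is surjective, so $D\bar g$ lifts to some $g \in \GL_m(\Z)$. This $g$ satisfies $\varphi = \psi g$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main-rigid}}
Let $Y$ be a Wilson spectrum with $b_n(Y)>0$. By Lemma~\ref{lem:exact}, the image of the Hurewicz map has finite index in $H_{2n}(Y)$. We write $c_n(Y)$ for its content.

\begin{proposition}\label{prop:rigid}
Let $X$ and $Y$ be Wilson spectra with the same Betti numbers. Suppose that $c_n(Y) \in \{1,2,3,4,6\}$ whenever $b_n(Y)>0$. Then $X \simeq Y$.
\end{proposition}
\begin{proof}
We construct compatible equivalences $f_n \colon X[n] \to Y[n]$ by induction, starting from the point $X[0]=Y[0]$. Suppose that $f_n$ is given. If $b_n(Y) = 0$, take $f_{n+1} = f_n$. Otherwise, choose bases of $H_{2n}(X)$ and $H_{2n}(Y)$. By Lemma~\ref{lem:exact}, both
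\[
(f_n)_*\,\varphi_n^X \qquad \text{and} \qquad \varphi_n^Y
\]
are surjections from $\Z^{b_n(Y)}$ onto the finite group $\pi_{2n-1}(Y[n])$, and the kernel of the second has content $c_n(Y)$. By Lemma~\ref{lem:global-Nielsen}, they differ by an element of $\GL_{b_n(Y)}(\Z)$. Lemma~\ref{lem:extend} then supplies $f_{n+1}$, and Lemma~\ref{lem:assemble} finishes the proof.
\end{proof}

\begin{lemma}\label{lem:content-MU}
For every $n \geq 0$, the content $c_n(\MU)$ divides $2$.
\end{lemma}
\begin{proof}
The Hurewicz map is an isomorphism for $n = 0$, so let $n \geq 1$. Each Chern number of a compact complex $n$-fold $M$ is the value of an integral cohomology class on
\[
h([M]) \in H_{2n}(\MU) \cong H_{2n}(BU).
\]
It is therefore divisible by $c_n(\MU)$. This applies to the top Chern number of the tangent bundle, which is the Euler characteristic. The Euler characteristics of $\CP^n$ and $\CP^1 \times \CP^{n-1}$ are $n+1$ and $2n$. Hence $c_n(\MU)$ divides $2(n+1) - 2n = 2$.
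\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-rigid}]
The spectrum $Y = \bigvee_k (\Sigma^{2k}\MU)^{\vee w_k}$ is a Wilson spectrum with the same Betti numbers as $X$. If $b_n(Y)>0$, then $Y$ has a summand $\Sigma^{2k}\MU$ with $k \leq n$. So $c_n(Y)$ divides $c_{n-k}(\MU)$, which divides $2$ by Lemma~\ref{lem:content-MU}. Now apply Proposition~\ref{prop:rigid}.
\end{proof}

\begin{corollary}\label{cor:cellular-MU}
Start with the sphere spectrum. For $n = 1,2,\dots$ in turn, attach $\parts(n)$ cells of dimension $2n$ along any list of $\parts(n)$ elements that generates $\pi_{2n-1}$. Such a list exists at every step, and the resulting spectrum is equivalent to $\MU$ regardless of the choices made.
\end{corollary}
\begin{proof}
Suppose that the $n$-stage constructed so far is equivalent to $\MU[n]$. Its group $\pi_{2n-1}$ is then a quotient of $H_{2n}(\MU) \cong \Z^{\parts(n)}$, so a generating list exists. For any such list, the inductive step in the proof of Proposition~\ref{prop:rigid} extends the equivalence to the next stage. Conclude by Lemma~\ref{lem:assemble}.
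\end{proof}

\begin{corollary}\label{cor:stable}
Two Wilson spectra $X$ and $Y$ have the same Betti numbers if and only if $X \vee \MU \simeq Y \vee \MU$.
\end{corollary}
\begin{proof}
Each $c_n(Y \vee \MU)$ divides $c_n(\MU)$, so Proposition~\ref{prop:rigid} gives the forward implication. The converse follows by taking homology.
\end{proof}

\section{The homotopy type of \texorpdfstring{$M\xi$}{M xi}}
\label{sec:Mxi}

To apply Theorem~\ref{thm:main-rigid}, we check that $M\xi$ is a Wilson spectrum and then compare its Betti numbers with those of $\MU$.

\begin{lemma}\label{lem:Mxi-Wilson}
The spectrum $M\xi$ is a Wilson spectrum, and
\[
b_{M\xi}(t) = b_{\MU}(t) \sum_{\alpha \in \cR} t^{|\alpha|}.
\]
\end{lemma}
\begin{proof}
The space $\Omega\Sigma\CP^\infty$ is homotopy equivalent to the James reduced product of $\CP^\infty$ \cite{James}. That space has one cell of dimension $2|\alpha|$ for each composition $\alpha$, and no other cells (see \cite{Pechenik.Satriano}). Hence the Thom spectrum $M\xi$ is an even complex, and $b_n(M\xi)$ is the number of compositions of $n$.

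By \cite{Baker.Richter}, each $M\xi_{(p)}$ is a wedge of suspensions of $\BP$. These suspensions are even because the homology is. So the odd homotopy groups of $M\xi$ vanish at every prime, and therefore vanish.

Finally, Lyndon factorization identifies compositions with finite multisets of Lyndon compositions. Every composition with one part is Lyndon. In such a multiset, the members with one part form a partition, and the remaining members form a reduced composition. This is a size-preserving bijection between compositions and pairs consisting of a partition and a reduced composition, which proves the formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-Mxi}]
The existence of an equivalence follows from Lemma~\ref{lem:Mxi-Wilson} and Theorem~\ref{thm:main-rigid}. To make it compatible with $\tau$, let $F$ be the fiber of $\tau$. Since $\tau$ has a section \cite[Lemma~4.6]{Nassau}, there is an equivalence $M\xi \simeq \MU \vee F$ carrying $\tau$ to the first projection. The summand $F$ is a Wilson spectrum, and
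\[
b_F(t) = b_{\MU}(t)\sum_{\varnothing \neq \alpha \in \cR} t^{|\alpha|}.
\]
Apply Theorem~\ref{thm:main-rigid} to $F$.
\end{proof}

\begin{example}
The nonempty reduced compositions of size at most $5$ are
\[
(1,2); \qquad (1,3),\ (1,1,2); \qquad (1,4),\ (2,3),\ (1,1,3),\ (1,2,2),\ (1,1,1,2).
\]
Thus the splitting begins
\[
M\xi \simeq \MU \vee \Sigma^6\MU \vee \bigl(\Sigma^8\MU\bigr)^{\vee 2} \vee \bigl(\Sigma^{10}\MU\bigr)^{\vee 5} \vee \cdots.
\]
In general, the multiplicity of $\Sigma^{2n}\MU$ is the coefficient of $t^n$ in
\[
\frac{1-t}{1-2t}\prod_{i\geq1}(1-t^i) = 1 + t^3 + 2t^4 + 5t^5 + 9t^6 + 19t^7 + \cdots.
\]
\end{example}

\section{The Betti numbers of Wilson spectra}
\label{sec:realize}

We next show that the number of cells needed to kill $\pi_{2n-1}$ of an $n$-stage depends only on its Betti numbers. We then use this to prove Theorem~\ref{thm:main-realize}, and to show that Proposition~\ref{prop:rigid} fails without its hypothesis on contents.

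\subsection{Counting generators at a prime}
We need two standard facts about $\BP$ \cite{Brown.Peterson}.
\begin{itemize}
\item[(B.1)] $\BP$ is a $p$-local Wilson spectrum with $b_{\BP}(t) = P_p(t)$.
\item[(B.2)] The Hurewicz map $\pi_k(\BP) \to H_k(\BP;\F_p)$ is zero for $k>0$.
\end{itemize}
The second holds because $H^*(\BP;\F_p)$ is generated in degree $0$ over the Steenrod algebra. The following proposition is Priddy's argument \cite{Priddy}, allowing more cells than the minimum.

\begin{proposition}\label{prop:local}
Let $K$ be an $n$-stage over $\Z$, let $p$ be a prime, and write $b_K/P_p = \sum_{i\geq0} m_it^i$. Then the following hold.
\begin{enumerate}
\item We have $m_i \geq 0$ for $i<n$.
\item We have $K_{(p)} \simeq B[n]$, where $B = \bigvee_{i<n} (\Sigma^{2i}\BP)^{\vee m_i}$.
\item We have $\dim_{\F_p}\bigl(\pi_{2n-1}(K) \otimes \F_p\bigr) = -m_n$.
\end{enumerate}
\end{proposition}
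\begin{proof}
We first show that (1) and (2) imply (3). By (B.1),
\[
b_B = P_p\sum_{i<n}m_it^i = b_K - P_p\sum_{i \geq n}m_it^i.
\]
Since $b_n(K) = 0$, this gives $b_n(B) = -m_n$. Every summand of $B$ has its bottom cell below dimension $2n$, so by (B.2) the Hurewicz image in $H_{2n}(B)$ is divisible by $p$. Tensoring the sequence of Lemma~\ref{lem:exact} with $\F_p$, we get
\[
\pi_{2n-1}(B[n]) \otimes \F_p \cong H_{2n}(B) \otimes \F_p,
\]
which proves (3).

We prove (1) and (2) by induction on $n$. They are trivial for $n=0$. An $(n+1)$-stage has the form $K' = C(\varphi)$, where $K$ is an $n$-stage and $\varphi \colon \Z^s \to \pi_{2n-1}(K)$ is surjective. Then $b_{K'} = b_K + st^n$, so the coefficients of $b_{K'}/P_p$ satisfy
\[
m'_i = m_i \quad (i<n), \qquad m'_n = m_n+s.
\]
By (3) for $K$ and the surjectivity of $\varphi$, we have $s \geq -m_n$. This proves (1) for $K'$.

Let $B' = B \vee (\Sigma^{2n}\BP)^{\vee m'_n}$. Then $B'[n] = B[n] \simeq K_{(p)}$ and $b_n(B') = -m_n+m'_n = s$. Thus both $B'[n+1]$ and $K'_{(p)}$ are obtained from $K_{(p)}$ by attaching cells along a surjection $\Z_{(p)}^s \to \pi_{2n-1}(K_{(p)})$. By Lemmas~\ref{lem:local-Nielsen} and~\ref{lem:extend}, the equivalence $K_{(p)} \simeq B'[n]$ extends to an equivalence $K'_{(p)} \simeq B'[n+1]$. This proves (2) for $K'$.
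\end{proof}

\begin{corollary}\label{cor:local}
Let $X$ be a Wilson spectrum, and write $b_X/P_p = \sum_{n\geq0} m_nt^n$. Then $m_n$ is the dimension of the image of $\pi_{2n}(X) \to H_{2n}(X;\F_p)$, and
\[
X_{(p)} \simeq \bigvee_{n \geq 0}\bigl(\Sigma^{2n}\BP\bigr)^{\vee m_n}.
\]
\end{corollary}
\begin{proof}
We have $b_X \equiv b_{X[n]} + b_n(X)t^n \pmod{t^{n+1}}$. So Proposition~\ref{prop:local}(3) gives
\[
m_n = b_n(X) - \dim_{\F_p}\bigl(\pi_{2n-1}(X[n]) \otimes \F_p\bigr).
\]
By Lemma~\ref{lem:exact}, this is the dimension of the stated image. The equivalences built in the proof of Proposition~\ref{prop:local} extend one another, so the splitting follows from Lemma~\ref{lem:assemble}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main-realize}}

\begin{proposition}\label{prop:complete}
Let $f = \sum_i f_it^i$ be admissible, and let $K$ be an $n$-stage with $b_K = \sum_{i<n}f_it^i$. Then there is a Wilson spectrum $X$ with $X[n] = K$ and $b_X = f$.
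\end{proposition}
\begin{proof}
Put $Q = \pi_{2n-1}(K)$. By Proposition~\ref{prop:local}(3), the coefficient of $t^n$ in $f/P_p$ is $f_n - \dim_{\F_p}(Q \otimes \F_p)$. By admissibility, this is nonnegative for every $p$. The finite abelian group $Q$ can be generated by $\max_p \dim_{\F_p}(Q \otimes \F_p)$ elements, so there is a surjection $\varphi \colon \Z^{f_n} \to Q$. The $(n+1)$-stage $C(\varphi)$ again satisfies the hypothesis. Repeat, and take the union.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-realize}]
The series of a Wilson spectrum is admissible by Corollary~\ref{cor:local}. The converse is the case $n=0$ of Proposition~\ref{prop:complete}.

It is clear that (1) implies (2). Assume (2). The image of the mod $p$ Hurewicz map depends only on the localization at $p$, and it is additive over wedges. So, in each degree, its dimension for $X$ is at most its dimension for $\MU$. By Corollary~\ref{cor:local}, the series $(b_{\MU}-b_X)/P_p$ has nonnegative coefficients for every $p$, which is (3).

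Finally, assume (3). By the first assertion, there is a Wilson spectrum $Y$ with $b_Y = b_{\MU}-b_X$. Then $X \vee Y \simeq \MU$ by Theorem~\ref{thm:main-rigid}.
\end{proof}

\begin{example}\label{ex:genus}
Consider
\[
f = (1-t^2)\,b_{\MU} = \prod_{i \neq 2}\frac{1}{1-t^i} = 1+t+t^2+2t^3+\cdots.
\]
For $p \neq 3$, dividing by $P_p$ only deletes factors from this product. For $p=3$, it also replaces the factor $1/(1-t)$ with $1+t$. Hence $f$ is admissible.

Let $K = S^0 \cup_\eta e^2$, which is a $2$-stage. The first three stable stems are generated by $\eta$, $\eta^2$, and $\nu$, of orders $2$, $2$, and $24$, and $\eta^3 = 12\nu$. The long exact homotopy sequence then shows that $\pi_3(K) \cong \Z/12$, generated by $\nu$ on the bottom cell. Attach a $4$-cell to $K$ along $\nu$, or along $5\nu$. By Proposition~\ref{prop:complete}, these two $3$-stages extend to Wilson spectra $X$ and $X'$ with $b_X = b_{X'} = f$.

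By Corollary~\ref{cor:local}, we have $X_{(p)} \simeq X'_{(p)}$ for every $p$. However, $X \not\simeq X'$. Indeed, a cellular equivalence would have degree $\pm1$ on the bottom cell, and so would act on $\pi_3(K)$ by $\pm1$. It would also have degree $\pm1$ on the $4$-cell. Naturality in Lemma~\ref{lem:exact} would then give $5 \equiv \pm1 \pmod{12}$, which is false.

So Betti numbers do not classify all Wilson spectra. The example also shows that cancellation fails among summands of $\MU$, since Theorem~\ref{thm:main-rigid} gives
\[
X \vee \Sigma^4\MU \simeq \MU \simeq X' \vee \Sigma^4\MU.
\]
\end{example}

\section{Small summands of \texorpdfstring{$\MU$}{MU}}
\label{sec:small}

Here we prove the first two parts of Theorem~\ref{thm:main-BP}. We look for a sparse set $S$ of positive integers whose partition generating function is admissible. Taking all the numbers $p^k-1$ would give a set that is far too dense. Instead, we use one pair of consecutive integers for each $k$, and this pair serves every odd prime at once.

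\begin{lemma}\label{lem:pair}
Let $a \geq 2$ and $d \geq a(a-1)$ be integers. Then
\[
\frac{1-t^d}{(1-t^a)(1-t^{a+1})}
\]
has nonnegative coefficients.
\end{lemma}
\begin{proof}
Write $d = qa+y$ with $0 \leq y<a$. Then $q \geq a-1 \geq y$, so $d = xa+y(a+1)$ with $x = q-y \geq 0$. The series in question equals
\[
\frac{1-t^{xa}}{1-t^a}\cdot\frac{1}{1-t^{a+1}} \ +\ t^{xa}\cdot\frac{1-t^{y(a+1)}}{1-t^{a+1}}\cdot\frac{1}{1-t^a},
\]
and each factor here has nonnegative coefficients.
\end{proof}

For $k \geq 2$, let $a_k$ be the largest even integer not exceeding $3^{k/2}$. This sequence begins $2,4,8,14$. It is strictly increasing because $3^{(k+1)/2}-3^{k/2}>2$. Hence the pairs $\{a_k,a_k+1\}$ are pairwise disjoint, and none contains $1$. Define
\[
S = \{2^k-1 : k \geq 1\} \cup \bigcup_{k \geq 2}\{a_k,a_k+1\} \qquad\text{and}\qquad e(t) = \prod_{s \in S}\frac{1}{1-t^s}.
\]

\begin{lemma}\label{lem:e-admissible}
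The series $e$ is admissible.
\end{lemma}
\begin{proof}
Since $S$ contains every $2^k-1$, the series $e/P_2$ is a product of factors $1/(1-t^s)$. Now let $p$ be odd, and let $S'$ consist of the elements of $S \setminus \{1\}$ that lie in none of the pairs. Then
\[
\frac{e}{P_p} = \frac{1-t^{p-1}}{1-t}\cdot\prod_{k \geq 2}\frac{1-t^{p^k-1}}{(1-t^{a_k})(1-t^{a_k+1})}\cdot\prod_{s \in S'}\frac{1}{1-t^s}.
\]
We have $a_k(a_k-1) \leq 3^k-1 \leq p^k-1$. By Lemma~\ref{lem:pair}, every factor has nonnegative coefficients.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-BP}(1) and (2)]
By Lemma~\ref{lem:e-admissible} and Theorem~\ref{thm:main-realize}, there is a Wilson spectrum $E$ with $b_E = e$. Let $V$ be the wedge of even-dimensional spheres with
\[
b_V(t) = \prod_{s \geq 1,\ s \notin S}\frac{1}{1-t^s}.
\]
Then $E \wedge V$ is a wedge of even suspensions of $E$, with finitely many cells in each dimension. So it is a Wilson spectrum, and it has the Betti numbers of $\MU$. Theorem~\ref{thm:main-rigid} gives $E \wedge V \simeq \MU$. The set $S$ has $O(\log n)$ elements that are at most $n$, and each occurs at most $n$ times in a partition of $n$. Hence $b_n(E) \leq (n+1)^{O(\log n)}$, proving (1).

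For (2), let $X$ be a nonzero Wilson spectrum. Then $b_X$ is $P_2$ times a nonzero series with nonnegative integer coefficients. So it suffices to prove such a lower bound for the coefficient of $t^n$ in $P_2$. Let $m = \lfloor \frac12\log_2 n\rfloor$. For each $2 \leq j \leq m$, use the part $2^j-1$ any number of times up to $\sqrt{n}/m$. These parts have sum at most $n$, and we complete them to a partition of $n$ with parts equal to $1$. This gives at least
\[
\bigl(\sqrt{n}/m\bigr)^{m-1} = n^{(1/4-o(1))\log_2 n}
\]
distinct partitions.
\end{proof}

Combining this with Theorem~\ref{thm:main-Mxi}, we see that $M\xi$ is also a wedge of suspensions of $E$.

\section{No summand of \texorpdfstring{$\MU$}{MU} localizes to \texorpdfstring{$\BP$}{BP}}
\label{sec:noBP}

It is natural to try to shrink $E$ further, until its localization at $2$ is a single copy of $\BP$. By Theorem~\ref{thm:main-realize} and Corollary~\ref{cor:local}, a Wilson spectrum with this localization exists if and only if $P_2$ is admissible. We show that the condition at the prime $3$ fails. The reason is that half of the numbers $2^j-1$ are divisible by $3$, which makes $P_2/P_3$ larger near a primitive cube root of unity than near $1$.

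\begin{proposition}\label{prop:negative}
The series
\[
G(t) = \frac{P_2(t)}{P_3(t)} = \frac{\prod_{k \geq 1}(1-t^{3^k-1})}{\prod_{j \geq 1}(1-t^{2^j-1})}
\]
has a negative coefficient.
\end{proposition}
\begin{proof}
Both products converge to holomorphic functions without zeros on the open unit disk. Let $\omega$ be a primitive cube root of unity. If all coefficients of $G$ were nonnegative, then we would have $|G(\omega r)| \leq G(r)$ for $0<r<1$. We show instead that $|G(\omega r)|/G(r)$ tends to infinity as $r \to 1$.

If $\zeta$ is a primitive cube root of unity and $0<x<1$, then $|1-\zeta x| = \sqrt{1+x+x^2}$ lies between $1$ and $1+x$. The number $3^k-1$ is never divisible by $3$, while $2^j-1$ is divisible by $3$ exactly when $j$ is even. The factors with $j$ even therefore cancel from the ratio, and
\begin{equation}\label{eq:ratio}
\frac{|G(\omega r)|}{G(r)} \ \geq\ \prod_{k \geq 1}\frac{1}{1-r^{3^k-1}}\ \cdot \prod_{j \text{ odd}}\frac{1-r^{2^j-1}}{1+r^{2^j-1}}.
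\end{equation}
Write $r = e^{-s}$ and $s = e^{-L}$, so that $L \to \infty$ as $r \to 1$.

The $k$th factor of the first product in \eqref{eq:ratio} is at least $\max\{1,\,1/(s3^k)\}$. So the logarithm of that product is at least
\[
\sum_{1 \leq k \leq L/\log 3}(L-k\log3) = \frac{L^2}{2\log3}+O(L).
\]

In the second product, write $j = 2i+1$ with $i \geq 0$. Since $2^j-1 \geq 4^i$, the corresponding factor is
\[
\tanh\bigl(s(2^j-1)/2\bigr) \geq \tanh\bigl(s4^i/2\bigr).
\]
The factors with $s4^i>1$ have product at least $\prod_{h \geq 0}\tanh(4^h/2)$, which is a positive constant. For the other factors, we use that $\tanh y \geq y/2$ for $0 \leq y \leq 1$. So the logarithm of the second product is at least
\[
-\sum_{0 \leq i \leq L/\log4}(L-i\log4+\log4)-O(1) = -\frac{L^2}{2\log4}+O(L).
\]
Since $\log 3<\log 4$, the sum of these two lower bounds tends to infinity with $L$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main-BP}(3)]
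Suppose that $X$ is a Wilson spectrum with $X_{(p)} \simeq \BP$. Then $b_X = P_p$, and this series is admissible by Theorem~\ref{thm:main-realize}. If $p$ is odd, this is false, because the coefficient of $t$ in $P_p/P_2$ is $-1$. If $p=2$, it is false by Proposition~\ref{prop:negative}. The last assertion follows because every wedge summand of $\MU$ is a Wilson spectrum.
\end{proof}

\end{document}
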